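# The exponential price of integral action under distributed sensing: sharp bounds and segmented mirror application

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a feedback loop must amplify noise when its sensors only compare neighboring subsystems and their coefficients are known to relative accuracy $\varepsilon$. For $M$ subsystems in dimension $\gamma$, every linear controller with integral action on all but $k$ modes has worst-case noise gain at least $c\,\ell e^{c\varepsilon\ell}$, where $\ell=(M/k)^{1/\gamma}$. On lattices, nearest-neighbor control attains this bound up to the value of $c$. For scalar subsystems on an arbitrary graph, a packing radius gives the exponent when the sensor errors are known. Not knowing them costs at most a factor two in the exponent, and this factor is optimal. For a mirror made of hexagonal segments, the sharp law is $\ell^2e^{\Theta(\sqrt\varepsilon\,\ell)}$.

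*Keywords:* distributed sensing, performance limitations, robustness, integral control, telescopes.

## 1 Introduction

Large engineered systems often have to be regulated far more accurately than any common reference can be measured. Vehicle chains and segmented telescope mirrors therefore rely on sensors that compare adjacent subsystems. Sarlette and Sepulchre [1] called this *distributed sensing* and showed that it limits performance even under centralized control. Their Proposition 1 states that the number of poorly observable modes grows without bound with the plant. Their Proposition 2 gives a condition under which a sensor model error destabilizes the loop. It requires an error of a special modal form, for which they give a construction supported by numerical evidence. They conclude that some modes must go without integral action.

This paper establishes how many modes must do so, and at what price. We keep the sensing and uncertainty models of [1].

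- For every sensing model, some admissible error makes the $k$-th smallest singular value *exponentially* small in $\varepsilon(M/k)^{1/\gamma}$ (Theorem 1). This limits all controllers, including nonlinear and adaptive ones (Corollary 1).
- For scalar subsystems, we bound the optimal noise gain from both sides on every graph, and compute it exactly on chains (Theorem 2, Proposition 1).
- On lattices and on a hexagonally segmented mirror, we obtain matching bounds for all numbers of modes (Theorems 3 and 4). Corollary 2 identifies constants in the exponent.

The upper bounds also qualify the conclusion of [1]. In these systems, robust stability alone does not rule out integral action on all observable modes. The obstruction is an exponential noise gain.

Related limitations have mostly been derived for restricted controllers. Local controllers on lattices are treated in [2, 3], noise in distributed integral control in [4], and homogeneous local controllers on chains in [5]. Asymmetric coupling is known to cause exponential gains in platoons [6]. For segmented mirrors, MacMynowski [7] found by small-gain and $\mu$-analysis that the tolerable geometric error scales as $1/M$. Theorem 4 recovers this threshold and describes the best any controller can do beyond it. On the spectral side, polynomial eigenvalue bounds for geometric graphs are known [8, 9], and we claim no novelty for the case $\varepsilon=0$ of Theorem 1. Our exponential profiles are discrete relatives of those that produce small eigenvalues for operators with drift [10, 11]. Packing radii also bound the eigenvalues of the graph $\infty$-Laplacian [12].

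Section 2 defines the model. Section 3 proves the general limitations and treats arbitrary graphs. Section 4 considers lattices, and Section 5 the mirror. Two controller constructions are given in the appendix.

**Notation:** $\|\cdot\|$ and $\|\cdot\|_\infty$ denote the Euclidean and maximum norms, and the matrix norms they induce. $|X|$ is the entrywise absolute value, and $x_+=\max(x,0)$. Singular values $\sigma_1(A)\le\sigma_2(A)\le\dots$ are the square roots of the eigenvalues of $A^TA$, in *increasing* order. We write $X\lesssim Y$ if $X/Y$ is bounded by a constant that may depend on the local structure of the model, but not on $M$, $k$, $\varepsilon$ or the length scales introduced in the proofs.

## 2 Uncertain distributed sensing models

Consider $M$ subsystems with $N$ outputs each, put $N_y=NM$, and let
$$y=G(s)(u+d),\qquad z=Ay+n,\qquad u=-C(s)z .$$
The plant $G$ is rational, proper and stable, with $G(0)$ invertible. The sensor matrix $A\in\mathbb R^{N_z\times N_y}$ belongs to
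$$\mathcal A=\{B+\Delta:\ |\Delta|\le\varepsilon|B|\},\qquad 0\le\varepsilon<1 .$$

**Definition 1** (after [1]): The nominal matrix $B$ is a *distributed sensing model* with parameters $\gamma$, $\rho\ge1$ and $D$ if the following hold.

1. Each row of $B$ is a convex combination of the outputs of one subsystem minus a convex combination of the outputs of another.
2. The subsystems have positions $p(j)\in\mathbb R^\gamma$ at mutual distances at least 1, and sensors only connect subsystems at distance at most $\rho$.
3. Each subsystem is involved in at most $D$ sensors.

Subsystems and sensors form the vertices and edges of a graph $\Gamma_B$. For a vehicle chain, $N=1$ and $\Gamma_B$ is a path.

### 2.1 Performance measures

The worst-case version of the spectrum studied in [1] is
$$\mu_k=\min_{A\in\mathcal A}\sigma_k(A).$$
In closed loop, $y=S_AGd-T_An$, where $S_A=(I+GCA)^{-1}$ and $T_A=S_AGC$.

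**Definition 2:** A proper rational controller is *robust* if it internally stabilizes the loop for every $A\in\mathcal A$. Its *noise gain* is $\sup_{A\in\mathcal A}\sup_\omega\|T_A(i\omega)\|$. It has *integral action on all but $k$ modes* if $\operatorname{rank}S_B(0)\le k$. We denote by $J_k$ the infimum of the noise gain over robust controllers with this property, and by $J_k^\infty$ the same quantity in the maximum norm.

No structure is imposed on $C$, nor on the choice of the $k$ modes. The results are expressed through
$$\theta=\frac{1+\varepsilon}{1-\varepsilon},\qquad \psi(r)=\frac{\theta^r-1}{2\varepsilon}\quad(r\ge0),$$
with $\psi(r)=r$ when $\varepsilon=0$. This function is increasing and convex on $[0,\infty)$. Direct computation and the inequality $\log\theta\ge2\varepsilon$ give
$$(1-\varepsilon)\psi(r+1)=(1+\varepsilon)\psi(r)+1,\qquad \psi(r)\ge re^{\varepsilon r}.\tag{1}$$
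We extend $\psi$ to an odd function on $\mathbb R$.

### 2.2 Segmented mirror application

We use a flat, rhombic version of the mirror of [1], with $M=L^2$ hexagonal segments. They are the Voronoi cells of the centers $x_j=j_1(1,0)+j_2(\frac12,\frac{\sqrt3}2)$, $j\in\{1,\dots,L\}^2$. The state of segment $j$ is an affine height function
$$F_j(x)=\alpha_j+g_j\cdot(x-x_j).$$
Its $N=3$ outputs $y_j$ are the values of $F_j$ at the corners of a fixed triangle containing the segment. Thus $\|y_j\|$ is comparable to $|\alpha_j|+\|g_j\|$.

For adjacent segments $j,l$, let $e=x_l-x_j$, and let $\perp$ denote rotation by $90^\circ$. Two sensors on the common edge measure $F_l-F_j$ at the points $\frac12(x_j+x_l)\pm\beta e^\perp$, with $\beta>0$ fixed. This fits Definition 1. The nominal readings $z_\pm$ satisfy
$$z_+-z_-=2\beta\,(g_l-g_j)\cdot e^\perp,\qquad \tfrac12(z_++z_-)=\alpha_l-\alpha_j-\tfrac12(g_l+g_j)\cdot e .\tag{2}$$

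## 3 Sensing errors limit performance exponentially

### 3.1 Spectral properties under model errors

Suppose the two convex combinations in a sensor take the values $v$ and $v'$. We may multiply them by any $a,b\in[1-\varepsilon,1+\varepsilon]$ without leaving $\mathcal A$. The smallest reading obtained in this way is
$$\min_{a,b}|av-bv'|=\big(|v-v'|-\varepsilon|v|-\varepsilon|v'|\big)_+ ,\tag{3}$$
a special case of the Oettli–Prager criterion [13]. Deformations that vary slowly on a logarithmic scale can therefore be hidden.

**Lemma 1:** *Let $f_1,\dots,f_k$ be nonzero real functions on the subsystems, each varying by at most 1 across any sensor. Assume that no subsystem or sensor meets two of their supports. Let $y^i$ have all outputs of subsystem $j$ equal to $\psi(f_i(j))$. Then some $A\in\mathcal A$ satisfies $\|Ay^i\|_\infty\le1$ for all $i$. Moreover $\sigma_k(A)\le\max_i\|Ay^i\|/\|y^i\|$.*

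**Proof:** Each sensor meets at most one support, so we choose its row for that $y^i$ alone. Let $t,t'$ be the values of $f_i$ at its two ends. If they have the same sign, then (3), evaluated at $\psi(t),\psi(t')$, is at most 1 by (1). Otherwise $|t|+|t'|\le1$, and convexity gives
$$(1-\varepsilon)\big(\psi(|t|)+\psi(|t'|)\big)\le(1-\varepsilon)\psi(1)=1.$$
The $y^i$ have disjoint supports, and so do the $Ay^i$. The min-max principle gives the last claim. $\square$

**Theorem 1:** *For every distributed sensing model and every $r>0$, some $A\in\mathcal A$ has at least*
$$k(r)=\frac{M}{4\,[\,2\gamma^{3/2}\rho\,(2r+1)\,]^{\gamma}}$$
*singular values not exceeding $2\sqrt{D/N}\,/\,\psi(r)$.*

**Proof:** Tile $\mathbb R^\gamma$ by cubes of side $\lambda=2\gamma\rho(2r+1)$. For each cube $Q$, set
$$f_Q(j)=\big(\operatorname{dist}(p(j),\mathbb R^\gamma\setminus Q)/\rho-\tfrac12\big)_+ .$$
These functions vary by at most 1 across a sensor, and different supports are more than $\rho$ apart.

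Call $j$ *deep* if $f_Q(j)\ge r$ for some $Q$. Under a uniformly random shift of the tiling, this has probability $(1-\frac1{2\gamma})^\gamma\ge\frac12$. Fix a shift for which at least $M/2$ subsystems are deep.

Call a nonempty cube *good* if at least a quarter of its subsystems are deep. The good cubes together contain at least $M/4$ deep subsystems. The open balls of radius $\frac12$ around deep subsystems are disjoint, stay inside their cubes, and have volume at least $\gamma^{-\gamma/2}$. One cube thus contains at most $(\sqrt\gamma\,\lambda)^\gamma$ deep subsystems, so there are at least $k(r)$ good cubes.

Apply Lemma 1 to the good cubes. If $Q$ contains $n_Q$ subsystems, its vector $y$ satisfies $\|y\|^2\ge Nn_Q\psi(r)^2/4$ and $\|Ay\|^2\le Dn_Q$. $\square$

Write $\ell=(M/k)^{1/\gamma}$. When $\ell$ is large, take $r$ to be a small multiple of $\ell$ and use (1). When $\ell$ is bounded, use $\|A\|\lesssim1$. In both cases we obtain, with $c=c(\gamma,\rho,D,N)>0$,
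$$1/\mu_{k+1}\ \ge\ c\,\ell\,e^{c\varepsilon\ell}\qquad(1\le k<N_y).\tag{4}$$
For $\varepsilon=0$, this says that the $k$-th smallest eigenvalue of $B^TB$ is $O((k/M)^{2/\gamma})$, which implies [1, Prop. 1].

### 3.2 Sensitivity and robustness

**Lemma 2:** *For a robust controller, every $y\in\ker S_B(0)$ satisfies $y=T_A(0)Ay$ for all $A\in\mathcal A$. Consequently $J_k\ge1/\mu_{k+1}$.*

**Proof:** The definitions give $S_A+T_AA=I$ and $S_A=(I-T_A\Delta)S_B$. Evaluating at $s=0$ proves the first claim. If $\operatorname{rank}S_B(0)\le k$, then $\ker S_B(0)$ meets the span of the first $k+1$ right singular vectors of any $A$ nontrivially. Hence $1\le\|T_A(0)\|\,\sigma_{k+1}(A)$. $\square$

The limitation persists if exact integral action, or linearity, is given up.

**Corollary 1:** *(i) Let a robust controller have noise gain $J>0$, and put $r=\psi^{-1}(4J\sqrt{D/N})$. For some $A\in\mathcal A$, the sensitivity $S_A(i\omega)$ has at least $k(r)$ singular values $\ge\frac12$ at every frequency.*

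*(ii) Let $y=\delta+Gu$, where $\delta$ is a constant standard Gaussian vector. Let $n$ be independent white Gaussian noise of intensity $\nu^2I$. Fix $t>0$ and put $r=\psi^{-1}(2\sqrt{Dt/N}/\nu)$. For some $A\in\mathcal A$, every causal controller started at time 0 that gives a well-posed loop has $\mathbb E\|y(t)\|^2\ge k(r)/2$. The controller may be nonlinear and may know $A$.*

**Proof:** Take $A$ from Theorem 1. For (i), we have $\|T_AAy\|\le\frac12\|y\|$ on a subspace of dimension at least $k(r)$, and $S_A=I-T_AA$.

For (ii), subtracting the known effect of $u$ from $z$ leaves $A\delta+n$. Thus $-(Gu)(t)$ is an estimator of $\delta$ based on this signal over $[0,t]$. Its mean square error is at least the trace of the posterior covariance $(I+tA^TA/\nu^2)^{-1}$. At least $k(r)$ eigenvalues of this matrix are $\ge\frac12$. $\square$

**Consequence:** *When $\varepsilon J$ is large, a fraction at least of order $(\varepsilon/\log\varepsilon J)^\gamma$ of the modes is left essentially uncorrected. Better sensors or longer averaging reduce this bound only logarithmically.*

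For upper bounds we use low-gain integral control, as in [14]. Say that $K\in\mathbb R^{N_y\times N_z}$ *has gain $J$* if, for all $A\in\mathcal A$, all $s$ with $\operatorname{Re}s\ge0$ and all $n$,
$$y\in\operatorname{range}_{\mathbb C}K,\quad sy=-K(Ay+n)\quad\Longrightarrow\quad\|y\|\le J\|n\| .\tag{5}$$

**Lemma 3:** *If $K$ has gain $J$ and rank at least $N_y-k$, then $J_k\le J$. The same holds in the maximum norm. The bound is approached by $C(s)=\frac\eta sG(0)^{-1}K$ as $\eta\to0^+$.*

The proof is in the appendix.

### 3.3 Scalar subsystems on an arbitrary graph

Let $N=1$, let $\Gamma_B$ be connected, and let $1\le k<M$. We use three quantities defined by the graph distance.

- The *packing radius* $R$ is the largest integer such that some $k+1$ distinct vertices have mutual distances at least $2R$.
- The *covering radius* $r$ is the smallest integer such that $k$ balls of radius $r$ cover the graph.
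- $V(t)$ is the largest number of vertices in a ball of radius $t$.

A maximal set with mutual distances at least $2R+2$ has at most $k$ points, so $r\le2R+1$.

**Theorem 2:** *With this notation,*
$$\text{(i)}\qquad \frac{\psi(R)}{\sqrt{D\,V(R)}}\le\frac1{\mu_{k+1}}\le2\sqrt M\,\psi(R+1),$$
$$\text{(ii)}\qquad \psi(R)\le J_k^\infty\le\psi(r),\qquad \frac1{\mu_{k+1}}\le J_k\le\sqrt{V(r)}\,\psi(r).$$

**Proof:** *Lower bounds.* We may assume $R\ge1$. Apply Lemma 1 to $f_i=(R-\operatorname{dist}(v_i,\cdot))_+$, where the $k+1$ vertices $v_i$ realize the packing. Then $\|y^i\|\ge\psi(R)$ and $\|Ay^i\|^2\le DV(R)$, which gives the left side of (i). Every $y$ in the span of the $y^i$ satisfies $\|y\|_\infty\ge\psi(R)\|Ay\|_\infty$. This span contains a nonzero element of $\ker S_B(0)$, so Lemma 2 gives $J_k^\infty\ge\psi(R)$. Lemma 2 also gives the lower bound on $J_k$.

*Upper bound in (i).* Fix $A\in\mathcal A$, and let $\mathcal Y$ be the span of its first $k+1$ right singular vectors. For $y\in\mathcal Y$,
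$$\|Ay\|_\infty\le\sqrt M\,\sigma_{k+1}(A)\|y\|_\infty.$$
Following Auerbach's argument, choose vertices $v_0,\dots,v_k$ that maximize the absolute determinant of a basis of $\mathcal Y$ evaluated at them. By Cramer's rule there are $y^i\in\mathcal Y$ with $y^i(v_j)=\delta_{ij}$ and $\|y^i\|_\infty=1$.

Two of these vertices, say $v_0$ and $v_1$, are at distance at most $2R+1$. The vector $y=y^0-y^1$ equals $1$ at $v_0$ and $-1$ at $v_1$, and it satisfies $\|Ay\|_\infty\le\zeta:=2\sqrt M\sigma_{k+1}(A)$.

A shortest path from $v_0$ to $v_1$ contains an edge $vv'$ with $y_v>0\ge y_{v'}$. At both ends of this edge, $|y|\le\zeta/(1-\varepsilon)=\zeta\psi(1)$. Across any edge $ww'$ we have $(1-\varepsilon)|y_w|\le(1+\varepsilon)|y_{w'}|+\zeta$. By (1), it follows that $|y|\le\zeta\psi(j+1)$ at $j$ steps from $\{v,v'\}$. One of $v_0,v_1$ is within $R$ steps, so $1\le\zeta\psi(R+1)$.

*Upper bounds in (ii).* Choose $k$ distinct centers realizing the covering. Give every other vertex $v$ a parent $v'$ that is one step closer to the set of centers. This defines $k$ trees of depth at most $r$.

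Let $(Kz)_v$ be the reading of a sensor on $vv'$, signed so that its nominal value is $y_v-y_{v'}$. At the centers, let $(Kz)_v=0$. The range of $K$ consists of the vectors vanishing at the centers. The equation in (5) reads
$$(s+a_v)y_v=b_vy_{v'}\pm n_{vv'},\qquad a_v,b_v\in[1-\varepsilon,1+\varepsilon].$$
Since $|s+a_v|\ge1-\varepsilon$, induction on the depth and (1) give $|y_v|\le\psi(r)\max|n|$, where the maximum is over the sensors of the tree containing $v$. Each tree has at most $V(r)$ vertices, and different trees use different sensors. Lemma 3 now gives both bounds. $\square$

**Consequence:** *On a chain with $M=2rk+1$ subsystems, $R=r$, so the optimum is exactly*
$$J_k^\infty=\frac{\theta^{\,r}-1}{2\varepsilon}.$$
For $M=1001$ and $k=1$, an uncertainty of 1% raises it from $500$ to about $1.1\times10^6$.

Theorem 2 also shows that $J_1$ is finite on every connected graph, for every $\varepsilon<1$. Integral action on all observable modes is thus compatible with robust stability. This does not contradict [1, Prop. 2], which is conditional on the existence of a special error. That analysis also assumes that $C$ factors through $B^T$, which our controllers need not do.

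A controller that knows $A$ attains the gain $1/\sigma_{k+1}(A)$, by Lemma 3 with a truncated pseudo-inverse as $K$. By Theorem 2, not knowing $A$ at most doubles the exponent. One might hope that it costs nothing, but this is false.

**Proposition 1:** *Fix $\varepsilon\in(0,1)$ and $\eta>0$. There are $k$ and a sequence of connected models with $N=1$ and fixed $\gamma,\rho,D$, along which $\mu_{k+1}\to0$ and $\log J_k\ge(2-\eta)\log(1/\mu_{k+1})$.*

**Proof:** Fix large integers $k,m$ and let $t\to0$. As subsystems, take a maximal $t/m$-separated subset of the unit sphere $\mathbb S^k$, for the angular distance $\angle$. Connect the pairs at angle at most $t$. After rescaling, this satisfies Definition 1 with parameters independent of $t$. Both $M$ and $N_z$ grow polynomially in $1/t$, and $\mu_{k+1}\to0$ by (4).

Subdividing a great circle shows that the graph distance is at most $1+\angle/(t(1-2/m))$. Among any $k+1$ unit vectors, two have inner product at least $-1/k$. Theorem 2(i) therefore gives
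$$\log\frac1{\mu_{k+1}}\le(1+o(1))\,\frac{\arccos(-1/k)}{2t(1-2/m)}\,\log\theta .$$

For $x\in\mathbb S^k$, define $y^x_v=\psi\big((\frac\pi2-\angle(x,v))/t\big)$. The map $x\mapsto y^x$ is continuous and odd. If $\operatorname{rank}S_B(0)\le k$, the Borsuk–Ulam theorem provides an $x$ with $S_B(0)y^x=0$. Lemma 1 provides an $A$ with $\|Ay^x\|_\infty\le1$. By Lemma 2,
$$J_k\ge\psi\big(\tfrac{\pi}{2t}-1\big)/\sqrt{N_z}.$$
The ratio of the two logarithms is thus asymptotically at least $\pi(1-2/m)/\arccos(-1/k)$. This tends to 2 as $k,m\to\infty$. $\square$

## 4 Spatially invariant systems

On lattices, the bounds can be matched uniformly in $\varepsilon$ and $k$. We state the construction in a form that also covers the mirror.

Index the subsystems by $\{1,\dots,L\}^\gamma$, $L\ge6$, and assume that sensors only connect indices differing by at most 1 in each coordinate. For a cube $Q$ of indices, $\|y\|_Q$ is the norm over subsystems in $Q$, and $\|By\|_Q$ is the norm over sensors with both ends in $Q$. The side of a cube is its number of indices per axis.

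**Lemma 4:** *Suppose there are a subspace $\mathcal K\subset\ker B$ of dimension $\kappa\ge1$ and constants $m,c_0\ge1$ such that:*

*(H1) $\min_{v\in\mathcal K}\|y-v\|_Q\le c_0h^m\|By\|_Q$ for all $y$ and all cubes $Q$ of side $h\ge2$;*

*(H2) $\|v\|_Q\le c_0\|v\|_{Q'}$ for all $v\in\mathcal K$ and all cubes $Q'\subset Q$ of sides $h\ge3$ and $2h$.*

*Then there are $\varepsilon_0,c>0$, depending only on $\gamma,N,D,\kappa,m,c_0$, such that*
$$J_k\le c^{-1}\ell^m\exp(\varepsilon^{1/m}\ell/c)\qquad\text{for }\varepsilon\le\varepsilon_0,\ \ \kappa\le k<N_y,\ \ \ell=(M/k)^{1/\gamma}.$$
*The bound is obtained from Lemma 3 with a matrix $K$ in which each subsystem uses only the sensors attached to it.*

The proof is in the appendix.

**Theorem 3:** *Consider scalar subsystems on a box or torus of side $L\ge6$ in dimension $\gamma$. Assume that the sensors have bounded range and degree, and include all nearest-neighbor pairs. There is $c>0$, independent of $L$, such that for all $0\le\varepsilon\le\frac12$ and $1\le k<M$,*
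$$c\,\ell\,e^{c\varepsilon\ell}\ \le\ \frac1{\mu_{k+1}}\ \le\ J_k\ \le\ c^{-1}\ell\,e^{\varepsilon\ell/c},\qquad\ell=(M/k)^{1/\gamma}.$$

**Proof:** A torus fits Definition 1 after each coordinate is folded by $j\mapsto\min(2j,\,2(L-j)-1)$, $0\le j<L$. The lower bounds are then (4) and Lemma 2.

For the upper bound, ignore all sensors except the nearest-neighbor ones of the box, and let $\mathcal K$ be the constants. The spectral gap of a cube of side $h$ is $4\sin^2(\pi/2h)\ge4/h^2$. This gives (H1) with $m=1$, and (H2) is immediate. Lemma 4 covers $\varepsilon\le\varepsilon_0$. For $\varepsilon_0<\varepsilon\le\frac12$, Theorem 2(ii) with $r\lesssim\ell$ gives $J_k\le e^{O(\ell)}$, which suffices. $\square$

Replacing $B$ by $B\otimes I_N$ shows that (4) is sharp for every $N$. When $G(0)$ is block diagonal, the controllers above are distributed. Centralization can then improve only the constant $c$, which gives a rigorous counterpart to an observation made by simulation in [1].

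**Remark 1:** Spatially invariant errors, as considered in [1, Sec. 4], cannot produce this effect. Since $|ae^{i\xi}-b|^2\ge ab\,|e^{i\xi}-1|^2$, they satisfy $\sigma_k(A)\ge(1-\varepsilon)\sigma_k(B)$.

We next identify the constant in the exponent. Let $\delta_\gamma$ be the maximal density of a packing of $\mathbb R^\gamma$ by translates of the unit ball of the 1-norm. In particular $\delta_1=\delta_2=1$.

**Corollary 2:** *For nearest-neighbor sensing on a box, fix $\varepsilon\in(0,1)$ and let $k,\ell\to\infty$. Then*
$$\log(1/\mu_{k+1})\sim\tfrac12(\gamma!\,\delta_\gamma)^{1/\gamma}\,\ell\,\log\theta .$$
*For $\gamma\le2$, $\log J_k$ has the same asymptotics.*

**Proof:** Put $R_*=\frac12(\gamma!\delta_\gamma)^{1/\gamma}\ell$. Consider a box $\Omega$ whose sides are all much larger than $t\gg1$. The largest number of its points at mutual graph distance at least $2t$ is
$$P(\Omega,t)\sim\gamma!\,\delta_\gamma|\Omega|/(2t)^\gamma.$$
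This follows from the definition of $\delta_\gamma$, since rounding centers to the lattice changes distances by at most $\gamma$. Hence $R\sim R_*$, and Theorem 2(i) gives the lower bound.

For the upper bound, cut the box into boxes $\Omega$ with sides at most $\ell^2$ and much larger than $\ell$. Delete the sensors between them, which can only decrease singular values. Fix $\eta>0$ and take $t=\lceil(1+\eta)R_*\rceil$. By Theorem 2(i), for any $A$, each $\Omega$ contributes at most $P(\Omega,t)$ singular values below $1/(2\ell^\gamma\psi(t))$. These numbers eventually sum to at most $k$. Thus $1/\mu_{k+1}\le2\ell^\gamma\psi(t)$, and $\eta$ is arbitrary.

For $\gamma\le2$, graph balls of any radius tile $\mathbb Z^\gamma$ [15]. Projecting onto the box the centers of the tiles that meet it gives $r\le(1+o(1))R_*$. Theorem 2(ii) completes the proof. $\square$

## 5 Case study: segmented mirror stabilization

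The sensors of Section 2.2 do not see a global tilt, so they act as second derivatives. The limitation is then stronger than (4).

**Theorem 4:** *For the mirror of Section 2.2, there are $\varepsilon_0,c>0$ such that for all $L\ge6$, $0\le\varepsilon\le\varepsilon_0$ and $4\le k<3M$,*
$$c\,\ell^2e^{c\sqrt\varepsilon\,\ell}\ \le\ \frac1{\mu_{k+1}}\ \le\ J_k\ \le\ c^{-1}\ell^2e^{\sqrt\varepsilon\,\ell/c},\qquad\ell=\sqrt{M/k}.$$

**Proof:** To a smooth function $f$ we associate the configuration $\alpha_j=f(x_j)$, $g_j=\nabla f(x_j)$.

*Lower bound.* For bounded $\ell$ the claim follows from $\|A\|\lesssim1$. Otherwise the mirror contains $k+1$ discs of radius $r\gtrsim\ell$, $r\ge8$, centered at segment centers and at distance more than 1 from each other.

Fix smooth functions $\varphi,\chi:\mathbb R^2\to[0,1]$ such that:

- $\varphi=1$ for $\|x\|\le\frac14$, and $\varphi=0$ for $\|x\|\ge\frac12$;
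- $\chi=1$ for $\|x\|\le\frac34$, and $\chi=0$ for $\|x\|\ge1$.

Let $c_1\le1$ be a small constant. Put $\tau=c_1\sqrt\varepsilon$ if $c_1\sqrt\varepsilon\,r\ge1$, and $\tau=0$ otherwise. For each disc, with the origin at its center, take the configuration $y$ associated to
$$f(x)=\chi(x/r)\exp\big(\tau r\,\varphi(x/r)\big).$$
Where $\|x\|\ge r/2$, we have $\|\nabla^2f\|\lesssim r^{-2}$. Where $\|x\|\le3r/4$, we have $\|\nabla\log f\|\lesssim1$ and $\|\nabla^2f\|\lesssim(\tau^2+\tau/r)f\lesssim\tau^2f$. So for a sensor at $\xi$, the maximum $H$ of $\|\nabla^2f\|$ within distance 1 of $\xi$ satisfies
$$H\lesssim\tau^2f(\xi)+r^{-2}.$$
By Taylor's formula, both heights compared by this sensor are within $H/2$ of $f(\xi)$. By (3), an admissible error reduces its reading to at most $2(H-\varepsilon f(\xi))_+$. This is $\lesssim r^{-2}$ when $c_1$ is small enough.

No sensor meets two discs, so a single $A$ serves for all of them. Each configuration involves $O(r^2)$ sensors, hence $\|Ay\|\lesssim1/r$. The central part of its disc gives $\|y\|\gtrsim re^{\tau r}$. As in Lemma 1,
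$$1/\mu_{k+1}\gtrsim r^2e^{\tau r}\ge r^2e^{c_1\sqrt\varepsilon\,r-1}.$$

*Upper bound.* We check the hypotheses of Lemma 4 with $m=2$. Let $\mathcal K$ consist of the configurations associated to the polynomials $q(x)=a+b\cdot x+\omega\|x\|^2$. These are piston, tip, tilt and defocus. Thus $\kappa=4$, and $\mathcal K\subset\ker B$ by (2).

For (H1), note that a cube $Q$ of side $h$ corresponds to a rhombus, triangulated by the lines joining adjacent centers. Let $U$ be the piecewise linear vector field with $U(x_j)=g_j^\perp$. Passing to rotated slopes is Maxwell's classical correspondence between polyhedral surfaces and plane frameworks. Along a side $e$ of a triangle,
$$e^T(\operatorname{sym}\nabla U)\,e=-(g_l-g_j)\cdot e^\perp .$$
The three side directions determine a symmetric $2\times2$ matrix. By (2), it follows that $\|\operatorname{sym}\nabla U\|_{L^2}\lesssim\|By\|_Q$.

Korn's inequality [16] states that on a bounded connected Lipschitz domain, the $L^2$ distance from $U$ to the fields $b'+\omega'x^\perp$ is at most a constant times $\|\operatorname{sym}\nabla U\|_{L^2}$. Under dilation, the constant is proportional to the size of the domain. These fields are exactly the $(\nabla q)^\perp$. The $L^2$ norm of a piecewise linear field is comparable to the Euclidean norm of its nodal values. After subtracting an element of $\mathcal K$ from $y$, we therefore have
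$$\|g\|_Q\lesssim h\|By\|_Q .$$
The second identity in (2) now bounds the differences $\alpha_l-\alpha_j$. After subtracting a constant, the discrete Poincaré inequality used in Theorem 3 gives
$$\|\alpha\|_Q\lesssim h\big(\|By\|_Q+\|g\|_Q\big)\lesssim h^2\|By\|_Q .$$

For (H2), $\|v\|_Q^2$ is comparable to $\sum_{j\in Q}(q^2+\|\nabla q\|^2)(x_j)$. It suffices to show $\sum_Qp^2\lesssim\sum_{Q'}p^2$ for polynomials $p$ of degree at most 2. Rescale $Q'$ to a grid in the unit square, so that $Q$ stays in a fixed bounded set. The mean of $p^2$ over $Q'$ is a positive definite quadratic form in $p$ for every $h\ge3$. It converges to a positive definite form as $h\to\infty$. These forms are thus uniformly positive definite, which proves the claim. $\square$

**Consequence:** *Integral action on all observable modes ($k=4$) costs a noise gain $Me^{\Theta(\sqrt{\varepsilon M})}$, up to constant factors. If the gain is limited to $J$, with $\varepsilon J$ large, the least number of modes that must lose integral action is of order*
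$$1+\frac{\varepsilon M}{\log^2(\varepsilon J)}.$$

The transition at $\varepsilon M\approx1$ agrees with [7]. We have not evaluated $c$ or $\varepsilon_0$, so Theorem 4 is a scaling law for the idealized mirror, not a numerical specification for a telescope.

## 6 Conclusion

Errors in relative sensors hide deformations that grow exponentially across the plant. This fixes the tradeoff between integral action and noise amplification for all controllers, and local integral control attains that tradeoff on lattices and on the hexagonal mirror.

Some constants remain undetermined. For a controller that does not know the errors, we have the exact exponent on the chains of Section 3.3 and on large one- and two-dimensional boxes. On other graphs Theorem 2 determines it within a factor two, and for the mirror we know it within an unspecified constant. Our constructions also make no attempt to optimize bandwidth, which would be a natural next question.

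## Appendix: construction of the controllers

### Low-gain integrator (proof of Lemma 3)

Factor $K=K_1K_2$ with $K_1$ injective and $K_2$ surjective, and realize $C$ with $\operatorname{rank}K$ integrators. Taking $n=0$ in (5) shows that $sI+K_2AK_1$ is invertible for $\operatorname{Re}s\ge0$. Its inverse is bounded uniformly in $s$ and $A$, because $\mathcal A$ is compact. By (5) again,
$$\|K_1(sI+K_2AK_1)^{-1}K_2\|\le J.$$

Put $P(s)=G(s)G(0)^{-1}$ and $X(s)=(s/\eta)I+K_2AP(s)K_1$. Since $G$ is stable, the loop is internally stable if $X(s)$ is invertible for $\operatorname{Re}s\ge0$. In that case $T_A=PK_1X^{-1}K_2$.

Fix $\zeta>0$, and let $s$ range over the closed right half-plane. Since $P(0)=I$, there is $s_0>0$, independent of $\eta$ and $A$, such that $X$ is invertible and $\|T_A\|\le J+\zeta$ for $|s|\le s_0$. For $|s|\ge s_0$, $P$ is bounded, so for small $\eta$ the matrix $X$ is invertible and $T_A=O(\eta)$ uniformly.

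Finally, $S_B(0)=I-K_1(K_2BK_1)^{-1}K_2B$ vanishes on the range of $K$, so its rank is at most $k$. The argument is the same in either norm. $\square$

### Weighted distributed controller (proof of Lemma 4)

*Clusters and weights.* Let
$$q=\min\big(\lfloor(k/\kappa)^{1/\gamma}\rfloor,\ \lfloor L/6\rfloor\big),\qquad\lambda=\lfloor L/q\rfloor ,$$
so that $6\le\lambda\lesssim\ell$. Cut each axis into $q$ intervals of length $\lambda$ or $\lambda+1$. This produces $q^\gamma\le k/\kappa$ clusters. Keep only the sensors internal to clusters, and let $B_0$ be the corresponding rows of $B$.

Let $h$ be an integer with $3\le h\le\lambda/2$, to be chosen below, and put $\Lambda=4\gamma c_0^2$. A subsystem at offset $x\in\mathbb N^\gamma$ from the corner of its cluster receives the weight $\Lambda^{-\|x\|_1/h}$. A sensor receives the weight of one of its ends. All weights lie in $[\Lambda^{-\gamma\lambda/h},1]$. Write $\|y\|_w^2=y^*Wy$ and $\|z\|_w^2=z^*W_0z$, where $W,W_0$ are the diagonal weight matrices.

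*A weighted Poincaré inequality.* We use the standard chaining of local inequalities, within one cluster. On an axis of length $\lambda'$, take the intervals of length $2h$ starting at $\min(th,\lambda'-2h)$, for integers $0\le t\le\lceil(\lambda'-2h)/h\rceil$. Their products are cubes $Q_j$, indexed by $j\in\mathbb N^\gamma$. They cover the cluster, and each point lies in at most $3^\gamma$ of them. On $Q_j$, all weights are within a factor $\Lambda^{2\gamma}$ of $\Lambda^{-\|j\|_1}$.

For $j\ne0$, choose a parent $j'$ by lowering one nonzero coordinate by 1. Each index has at most $\gamma$ children, and $Q_j\cap Q_{j'}$ contains a cube $Q'$ of side $h$.

Let $v_j\in\mathcal K$ attain the minimum in (H1) on $Q_j$. Put $e_j=\|y-v_j\|_{Q_j}$ and $d_j=\|y-v_0\|_{Q_j}$. By (H2),
$$d_j\le e_j+c_0\|v_j-v_0\|_{Q'}\le(1+c_0)e_j+c_0d_{j'} .$$
Square this, multiply by $\Lambda^{-\|j\|_1}$, and sum, using $d_0=e_0$:
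$$\sum_j\Lambda^{-\|j\|_1}d_j^2\le2(1+c_0)^2\sum_j\Lambda^{-\|j\|_1}e_j^2+\frac{2\gamma c_0^2}{\Lambda}\sum_j\Lambda^{-\|j\|_1}d_j^2 .$$
The last coefficient equals $\frac12$, so that term can be absorbed on the left. With (H1), we obtain $\|y-v_0\|_w\lesssim h^m\|B_0y\|_w$ on the cluster.

It follows that $\ker B_0$ consists of the vectors that agree with an element of $\mathcal K$ on each cluster. Its dimension is at most $k$. For real or complex $y$ that is $w$-orthogonal to $\ker B_0$,
$$\|y\|_w\le c_2h^m\|B_0y\|_w ,\tag{6}$$
with $c_2$ independent of $h$ and $\lambda$.

*The feedback.* Let $z_0,n_0,\Delta_0$ denote the retained rows of $z,n,\Delta$, and define
$$Kz=W^{-1}B_0^TW_0\,z_0 .$$
Each subsystem uses only its own sensors. The range of $K$ is the $w$-orthogonal complement of $\ker B_0$, so $\operatorname{rank}K\ge N_y-k$.

Adjacent weights differ by a factor at most $\Lambda^\gamma$. Together with $|\Delta|\le\varepsilon|B|$, this gives $\|\Delta_0y\|_w\le c_3\varepsilon\|y\|_w$. Let $y$ satisfy the premise of (5). Taking the weighted inner product with $y$ yields
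$$\operatorname{Re}s\,\|y\|_w^2+\|B_0y\|_w^2=-\operatorname{Re}\langle B_0y,\ \Delta_0y+n_0\rangle_w .$$
Hence $\|B_0y\|_w\le c_3\varepsilon\|y\|_w+\|n\|$. If $c_2c_3\varepsilon h^m\le\frac12$, then (6) gives $\|y\|_w\le2c_2h^m\|n\|$. So $K$ has gain $2c_2h^m\Lambda^{\gamma\lambda/(2h)}$.

Choose
$$h=\big\lfloor\min\big(\lambda/2,\ (2c_2c_3\varepsilon)^{-1/m}\big)\big\rfloor,\qquad\varepsilon_0=\min\big(\tfrac12,\ (2c_2c_33^m)^{-1}\big).$$
For $\varepsilon\le\varepsilon_0$ we have $h\ge3$, $h\lesssim\ell$ and $\lambda/h\lesssim1+\varepsilon^{1/m}\ell$. Lemma 3 gives the stated bound. $\square$
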